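\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\CC}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\s}{\mathbf s}
\newcommand{\bu}{\mathbf u}
\newcommand{\bc}{\mathbf c}
\newcommand{\bd}{\mathbf d}
\newcommand{\bm}{\mathbf m}
\newcommand{\p}{\varpi}
\newcommand{\eps}{\varepsilon}
\newcommand{\prs}[2]{\Bigl(\frac{#1}{#2}\Bigr)}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prp}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Weyl group multiple Dirichlet series]{A short proof of the functional
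equations of Weyl group multiple Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chinta and Gunnells attached to each reduced root system a Dirichlet series in
several variables, built from $n$th order Gauss sums, and proved its meromorphic
continuation and functional equations. We give a short deduction of their theorem
from Kubota's functional equation in rank one. The braid relations for their Weyl
group action follow from a congruence and a comparison of degrees, with no case
analysis, Hecke algebra or $p$-adic group. The global series is then written, in
each variable, as a sum of Kubota series that satisfies the functional equation
term by term.
\end{abstract}

\maketitle

\section{Introduction}

Weyl group multiple Dirichlet series were proposed in \cite{wmd1} and constructed
for all root systems by Chinta and Gunnells \cite{CG}. The purpose of this paper is
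to simplify the proof that these series have the expected analytic properties. We
first recall the setting.

Fix $n\ge1$ and a number field $F\supset\mu_{2n}$. Let $S$ be a finite set of places
that includes the infinite and the ramified ones, and for which the ring $\OO_S$ of
$S$-integers is principal. Let $\Phi$ be a reduced root system of rank $r$ with Weyl
group $W$, and let $\bm=(m_1,\dots,m_r)$ have nonzero entries in $\OO_S$. The series
in question is
\begin{equation}\label{eq:Z}
Z(\s;\bm,\Psi)=\sum_{\bc}\frac{H(\bc;\bm)\Psi(\bc)}{|c_1|^{s_1}\cdots|c_r|^{s_r}},
\end{equation}
summed over $r$-tuples of nonzero $S$-integers up to units. The function $\Psi$ lies
in a finite-dimensional space $\M$. The coefficients $H$ are twisted multiplicative,
and their values at the powers of a prime are the coefficients of a polynomial $N$,
obtained by averaging over a certain action of $W$ on rational functions.

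\begin{theorem}[Chinta--Gunnells]\label{thm:intro}
The series \eqref{eq:Z} continues meromorphically to $\C^r$ and has a functional
equation for every element of $W$.
\end{theorem}

The precise statement, which also locates the poles, is Theorem~\ref{thm:main}. As in
\cite{CG}, the arithmetic input is the rank one case (Proposition~\ref{prp:kubota}),
and we deduce the theorem from it for all $\Phi$, $n$, $\bm$ and $\Psi$. There is one
caveat about this input. If $n$ shares a factor with the squared length of a long
root, then for some $\Psi$ the zeta factors printed in the rank one statement and in
\cite[Theorem 6.1]{CG} are incorrect, and must be replaced by Hecke $L$-functions.
For those $\Psi$, and only for those, we assume the rank one statement in its
corrected form. See Remark~\ref{rem:input} and \S\ref{ss:norm}.

Before $N$ can even be defined, one must know that the action satisfies the braid
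relations. This has been shown in several ways:
\begin{enumerate}
\item \cite{CG}: by computer-assisted calculations in each root system of rank two.
\item \cite{CO,McN,PP}: through Whittaker functions on $p$-adic metaplectic groups.
\item \cite{SSV}: uniformly and algebraically, by constructing a quotient of an induced
module of an affine Hecke algebra and then localizing.
\end{enumerate}
The passage from $N$ to the global functional equations is made in \cite{CG} by
removing primes from Kubota's series one at a time. Another route goes through
Eisenstein series of higher rank; see \cite{BBF} for type $A$, and \cite{Chen} for the
untwisted series under a condition on the dual root datum.

Our proof has two main steps. The first rests on the observation that, suitably
normalized, the operator attached to the reflection in a root $\alpha$ is
\emph{congruent to the identity} modulo the factor of the Weyl denominator belonging
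to $\alpha$. It follows that the two sides of a braid relation differ by a multiple of
a rank two Weyl denominator. They also have the same lowest term, and then their
degrees leave no room for a nonzero multiple. The same congruence shows at once that
$N$ is a polynomial. The model for this argument is the classical proof of Weyl's
denominator formula by divisibility; we have not seen it applied to these braid
relations.

In the second step we expand $N$ in shifted local factors of Kubota's series. For each
$i$ this gives an identity
\[
Z(\s;\bm,\Psi)=\sum_{\bd}b(\bd)\,|\bd|^{-\s}\,\D(s_i,a(\bd);\Psi_{\bd}),
\]
in which $\D$ is a complete Kubota series and each term has the $i$th functional
equation. No primes need to be removed. Grouping terms into Kubota series is the
method of Brubaker, Bump and Friedberg \cite{wmd2} in the stable case, where $H$ is
known explicitly. Our local expansion is a rank one version of the decompositions
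of Friedlander \cite{Fr} and Popa--Walsh \cite{PW}. The final continuation uses
Bochner's theorem, as in \cite{DGH,wmd2}; we note that it suffices to apply it along
one reduced word for the longest element of $W$.

Section~\ref{sec:prelim} lists the facts about Gauss sums that we need.
Section~\ref{sec:action} treats the action of $W$ and the polynomial $N$.
Section~\ref{sec:H} defines $H$ and expands it in Gauss sums.
Section~\ref{sec:kubota} derives the functional equation for a simple reflection, and
Section~\ref{sec:main} completes the proof. Section~\ref{sec:comments} contains an
example and compares our normalizations with those of \cite{CG}. No result of
\cite{CG} is used in the proofs.

\section{Preliminaries}\label{sec:prelim}

The facts in this section are standard; see \cite{BB,wmd2}. Choose a generator $\p$
of each nonzero prime ideal of $\OO_S$, and let $\CC$ be the monoid that these
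generate. Sums over nonzero $S$-integers up to units are taken over $\CC$. We write
$|c|$ for the norm of $c\OO_S$.

Let $F_S$ be the product of the completions of $F$ at the places of $S$. Let $X$ be
the finite group $F_S^\times/F_S^{\times n}$, and $\Omega$ the image of $\OO_S^\times$
in $X$. The product of the $n$th order Hilbert symbols over $S$ is a bimultiplicative
pairing $(\ ,\ )$ on $X$, whose values we regard as complex numbers. It is trivial on
$\Omega\times\Omega$ and satisfies $(a,b)(b,a)=1$. Also $(a,a)=1$, since $-1$ is an
$n$th power. For coprime $a,b\in\OO_S$ the reciprocity law reads
\begin{equation}\label{eq:recip}
\prs ab=(b,a)\prs ba .
\end{equation}

Fix an additive character $\mathbf e$ of $F_S$ with conductor $\OO_S$, and put
\[
g_t(a,c)=\sum_{d\in(\OO_S/c)^\times}\prs dc^{t}\,\mathbf e\Bigl(\frac{ad}{c}\Bigr),
\qquad \nu(t)=\frac n{\gcd(n,t)} .
\]
If $c'$ and $a'$ are prime to $c$, then
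\begin{equation}\label{eq:gauss}
g_t(a,cc')=\prs c{c'}^t\prs{c'}c^tg_t(a,c)g_t(a,c'),\qquad
g_t(aa',c)=\prs{a'}c^{-t}g_t(a,c).
\end{equation}
In the second formula $a'$ may be a fraction, provided $a$ and $aa'$ are in $\OO_S$.

For a prime $\p$ of norm $q$, put $v=1/q$. Define $\gamma(k)=g_k(1,\p)/q$ if
$n\nmid k$, and $\gamma(k)=-1$ if $n\mid k$. For $n\nmid k$ we have
$\gamma(k)\gamma(-k)=v$ and $|\gamma(k)|=q^{-1/2}$. The evaluation of Gauss sums at
prime powers says that, for $\mu\ge1$ and $\nu=\nu(t)$,
\begin{equation}\label{eq:local}
\sum_{k\ge0}g_t(\p^{\mu-1},\p^k)\,(z/q)^k
=1+(1-v)\sum_{1\le k\le\mu/\nu}z^{k\nu}+\gamma(t\mu)z^\mu .
\end{equation}

\section{The Weyl group action}\label{sec:action}

Let $\alpha_1,\dots,\alpha_r$ be the simple roots, $\sigma_1,\dots,\sigma_r$ the
simple reflections, and $\Lambda$ the root lattice. Scale the invariant inner product
so that the short roots of each component have length $1$. Put
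\[
t_i=\langle\alpha_i,\alpha_i\rangle,\qquad
c_{ji}=2\langle\alpha_j,\alpha_i\rangle/t_i,\qquad
\nu_\alpha=\nu(\langle\alpha,\alpha\rangle),\qquad \nu_i=\nu_{\alpha_i},
\]
and $\Lambda'=\bigoplus_j\Z\nu_j\alpha_j$. Since $t_i\nu_jc_{ji}=\nu_jt_jc_{ij}$ is
divisible by $n$, we have $\nu_i\mid\nu_jc_{ji}$. Hence
\begin{equation}\label{eq:lattice}
\sigma_i\kappa-\kappa\in\Z\nu_i\alpha_i\qquad(\kappa\in\Lambda').
\end{equation}
In particular $\Lambda'$ is $W$-stable and contains every $\nu_\alpha\alpha$.

Fix a prime $\p$ and integers $l_1,\dots,l_r\ge0$. Let $\theta$ be the weight with
$2\langle\theta,\alpha_i\rangle/t_i=l_i+1$ for all $i$. For $\lambda\in\Lambda$ put
\[
w\bullet\lambda=w(\lambda-\theta)+\theta,\qquad
\mu_i(\lambda)=2\langle\theta-\lambda,\alpha_i\rangle/t_i .
\]
Thus $\sigma_i\bullet\lambda=\lambda+\mu_i(\lambda)\alpha_i$. The integer $\mu_i$
changes sign under $\sigma_i\bullet$, and drops by $2$ when $\alpha_i$ is added.

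Write $z^\lambda$ for the monomials of $A=\C[\Lambda]$, on which $W$ acts by
$w(z^\lambda)=z^{w\lambda}$. \emph{Polynomial} and \emph{degree} will refer to the
variables $z_i=z^{\alpha_i}$. Put $y_\alpha=z^{\nu_\alpha\alpha}$, $y_i=y_{\alpha_i}$,
and
\[
\Delta=\prod_{\alpha>0}(1-y_\alpha),\qquad D=\prod_{\alpha>0}(1-vy_\alpha).
\]
With $\mu=\mu_i(\lambda)$, define
\begin{equation}\label{eq:tau}
(1-vy_i)\,\tau_iz^\lambda
=(1-v)\,y_i^{\lfloor\mu/\nu_i\rfloor+1}z^\lambda
-\gamma(t_i\mu)(1-y_i)\,z^{\sigma_i\bullet\lambda}.
\end{equation}
If $\bar\mu\in\{0,\dots,\nu_i-1\}$ is the residue of $\mu$ modulo $\nu_i$, this reads
\begin{equation}\label{eq:tau2}
(1-vy_i)\,\tau_iz^\lambda=z^{\sigma_i\bullet\lambda}p(z_i),\qquad
p(z)=(1-v)z^{\nu_i-\bar\mu}-\gamma(t_i\mu)(1-z^{\nu_i}).
\end{equation}
The polynomial $p$ has degree at most $\nu_i$ and constant term $-\gamma(t_i\mu)$. By
\eqref{eq:lattice} it depends only on $\lambda$ modulo $\Lambda'$. Every rational
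function has a denominator in $\C[\Lambda']$, so $\tau_i$ extends uniquely to a linear
operator on the field $\C(\Lambda)$ such that
\begin{equation}\label{eq:semi}
\tau_i(gf)=\sigma_i(g)\,\tau_if\qquad(g\in\C(\Lambda')).
\end{equation}
Under the substitution $z_i=qx_i$, the operator of \cite[Definition 3.1]{CG} is
\begin{equation}\label{eq:CG}
f|\sigma_i=y_i^{-1}\tau_if=-\Delta^{-1}\tau_i(\Delta f).
\end{equation}

Let $R$ be the ring obtained from $A$ by inverting all $1-vy_\alpha$,
$\alpha\in\Phi$. It is stable under the $\tau_i$. The irreducible factors of
$1-cy_\alpha$ in $A$ are the binomials $1-\zeta z^\alpha$ with $\zeta^{\nu_\alpha}=c$.
So the elements $1-y_\alpha$, $\alpha>0$, are prime to one another and, as $0<v<1$, to
the elements that we inverted. We will use the following consequence.
\begin{itemize}
\item[$(*)$] If a polynomial lies in $(1-y_\alpha)R$ for every $\alpha$ in a set
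$\Sigma$ of positive roots, then it equals $\prod_{\alpha\in\Sigma}(1-y_\alpha)$ times
a polynomial.
\end{itemize}

\begin{lemma}\label{lem:cong}
We have $\tau_i^2=1$. Let $\tau$ be a conjugate of $\tau_i$ by a word in
$\tau_1,\dots,\tau_r$, and suppose that the corresponding element of $W$ is the
reflection in $\alpha$. Then
\[
\tau f\equiv f\pmod{(1-y_\alpha)R}\qquad\text{for all }f\in R.
\]
\end{lemma}

\begin{proof}
Write $y=y_i$, $\mu=\mu_i(\lambda)$, $k=\lfloor\mu/\nu_i\rfloor$, $e=z^\lambda$ and
$e'=z^{\sigma_i\bullet\lambda}$. If $\nu_i\mid\mu$, then $p(z_i)=1-vy$, so $\tau_i$
interchanges $e$ and $e'$. Otherwise
\begin{align*}
(1-vy)\tau_ie&=(1-v)y^{k+1}e-\gamma(t_i\mu)(1-y)e',\\
(1-vy)\tau_ie'&=(1-v)y^{-k}e'-\gamma(-t_i\mu)(1-y)e .
\end{align*}
Apply $\tau_i$ to the first line, multiply by $1-vy$, and substitute both lines. The
terms in $e'$ cancel, leaving
\[
(1-vy)(1-vy^{-1})\tau_i^2e=\bigl((1-v)^2+v(1-y)(1-y^{-1})\bigr)e .
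\]
The two scalar factors are equal. So $\tau_i^2$ fixes all monomials, and $\tau_i^2=1$
by \eqref{eq:semi}.

Modulo $1-y$, equation \eqref{eq:tau} becomes
$(1-v)\tau_iz^\lambda\equiv(1-v)z^\lambda$. Moreover $\sigma_i(g)\equiv g$ for
$g\in\C[\Lambda']$, by \eqref{eq:lattice}. Hence $\tau_if\equiv f$ for all $f\in R$.
Finally, if a word $T$ corresponds to $w\in W$, then
$(T\tau_iT^{-1}-1)R\subset T((1-y_i)R)=(1-y_{w\alpha_i})R$, and $w\alpha_i=\pm\alpha$.
\end{proof}

For $w\in W$ let $\Sigma(w)=\{\alpha>0: w^{-1}\alpha<0\}$ and
$D_w=\prod_{\alpha\in\Sigma(w)}(1-vy_\alpha)$.

\begin{lemma}\label{lem:deg}
If $w=\sigma_{i_1}\cdots\sigma_{i_k}$ is reduced, then
$D_w\,\tau_{i_1}\cdots\tau_{i_k}z^\lambda=z^{w\bullet\lambda}E$, where $E$ is a linear
combination of monomials $\prod_{\alpha\in\Sigma(w)}z^{e_\alpha\alpha}$ with
$0\le e_\alpha\le\nu_\alpha$. The constant term of $E$ is
\[
\prod_{\alpha\in\Sigma(w)}
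\Bigl(-\gamma\bigl(2\langle w\bullet\lambda-\theta,\alpha\rangle\bigr)\Bigr),
\]
and the absolute values of its coefficients sum to at most $3^k$.
\end{lemma}

\begin{proof}
We use induction on $k$. Write $w=\sigma_iw'$ with $i=i_1$, and let $E'$ belong to
$w'$. Then $\Sigma(w)=\{\alpha_i\}\cup\sigma_i\Sigma(w')$, so
\[
z^{w\bullet\lambda}E=(1-vy_i)\,\tau_i(z^{w'\bullet\lambda}E').
\]
By \eqref{eq:tau2}, a monomial $z^\kappa$ of $E'$ contributes
$z^{\sigma_i\kappa}p(z_i)$ to $E$, with $p$ depending on $\kappa$. This gives the
support of $E$ and the bound. Only $\kappa=0$ contributes to the constant term, and
then $p(0)=-\gamma(t_i\mu)$ with
$t_i\mu=t_i\mu_i(w'\bullet\lambda)=2\langle w\bullet\lambda-\theta,\alpha_i\rangle$.
The other factors are as stated, because
$\langle w'\bullet\lambda-\theta,\alpha\rangle
=\langle w\bullet\lambda-\theta,\sigma_i\alpha\rangle$.
\end{proof}

\begin{theorem}\label{thm:action}
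The assignment $\sigma_i\mapsto\tau_i$ extends to an action $w\mapsto\tau_w$ of $W$ on
$\C(\Lambda)$.
\end{theorem}

\begin{proof}
Let $i\ne j$ and let $h$ be the order of $\sigma_i\sigma_j$. Put
$T=\tau_i\tau_j\cdots$ and $T'=\tau_j\tau_i\cdots$, with $h$ factors each. We must
show that $T=T'$. Both words are reduced expressions for the longest element $w$ of
the dihedral group $\langle\sigma_i,\sigma_j\rangle$.

Let $\alpha\in\Sigma(w)$. The reflection in $\alpha$ is
$(\sigma_i\sigma_j)^k\sigma_i$ for some $k$. The operators $(\tau_i\tau_j)^k\tau_i$
and $(\tau_i\tau_j)^{k+h}\tau_i$ both correspond to this reflection, and each is
conjugate to $\tau_i$ or $\tau_j$. By Lemma~\ref{lem:cong}, both are the identity
modulo $1-y_\alpha$. The second times the first is $(\tau_i\tau_j)^h=TT'^{-1}$.
Therefore $Tz^\lambda\equiv T'z^\lambda\pmod{(1-y_\alpha)R}$ for every $\lambda$.

Let $E$ and $E'$ be the polynomials that Lemma~\ref{lem:deg} attaches to $Tz^\lambda$
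and $T'z^\lambda$. By $(*)$, their difference is divisible by
$\Delta_w=\prod_{\alpha\in\Sigma(w)}(1-y_\alpha)$. Its degree is at most
$\deg\Delta_w$, so it is a constant multiple of $\Delta_w$. But $E$ and $E'$ have the
same constant term, while $\Delta_w(0)=1$. Hence $E=E'$. So $T$ and $T'$ agree on
monomials, and by \eqref{eq:semi} they agree everywhere.
\end{proof}

We can now define
\begin{equation}\label{eq:N}
N=\frac D\Delta\,J,\qquad J=\sum_{w\in W}\sgn(w)\,\tau_w1 .
\end{equation}
By \eqref{eq:CG} we have $N=D\sum_w(\Delta^{-1}|w)$, so this is the function $N$ of
\cite[Theorem 3.5]{CG}. In the rest of this section, \emph{bounded} means bounded in
terms of $\Phi$, $n$ and the $l_j$, independently of $\p$.

\begin{theorem}\label{thm:poly}
The function $N$ is a polynomial with constant term $1$. Its degree and its
coefficients are bounded.
\end{theorem}

\begin{proof}
For $w\ne1$, the vector $w\bullet0=\theta-w\theta$ is a nonzero sum of positive roots.
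By Lemma~\ref{lem:deg}, $DJ$ is therefore a polynomial with constant term $1$, of
bounded degree and with bounded coefficients. The reflection in a positive root
$\alpha$ sends $J$ to $-J$, so Lemma~\ref{lem:cong} gives $2J\in(1-y_\alpha)R$. By
$(*)$, $DJ$ is divisible by $\Delta$. Since $\Delta$ does not depend on $\p$, the
bounds pass to the quotient.
\end{proof}

Now fix $i$, and for $\mu=\mu_i(\lambda)>0$ put
\[
K_\lambda=\frac{1-vy_i}{1-y_i}\,(z^\lambda-\tau_iz^\lambda).
\]
From \eqref{eq:tau} and \eqref{eq:local} we get
\begin{equation}\label{eq:K}
\begin{split}
K_\lambda&=z^\lambda\Bigl(1+(1-v)\sum_{1\le k\le\mu/\nu_i}y_i^k
+\gamma(t_i\mu)z_i^\mu\Bigr)\\
&=z^\lambda\sum_{k\ge0}g_{t_i}(\p^{\mu-1},\p^k)\,(z_i/q)^k .
\end{split}
\end{equation}

\begin{theorem}\label{thm:blocks}
There is a polynomial $\sum b_\lambda z^\lambda$, supported where $\mu_i(\lambda)>0$,
such that $N=\sum b_\lambda K_\lambda$. It has constant term $1$, and its degree and
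coefficients are bounded.
\end{theorem}

\begin{proof}
Consider the polynomials $E$ for which $\tau_i$ changes the sign of
$E(1-y_i)/(1-vy_i)$. By \eqref{eq:semi}, this condition is
\begin{equation}\label{eq:rel}
(1-vy_i)\,\tau_iE=(y_i-v)E .
\end{equation}
Each $K_\lambda$ satisfies it, because $\tau_i^2=1$. So does $N$, because
$\tau_iJ=-J$ and $\sigma_i$ permutes the factors of $D/\Delta$ with
$\alpha\neq\alpha_i$.

By \eqref{eq:K}, $K_\lambda$ is $z^\lambda$ plus terms with smaller $\mu_i$.
Subtracting multiples of the $K_\lambda$ from $N$, in decreasing order of
$\mu_i(\lambda)$, we reach in a bounded number of steps a polynomial
$E=N-\sum b_\lambda K_\lambda$ supported where $\mu_i\le0$. The $b_\lambda$ so obtained
have the stated properties, and it remains to show that $E=0$.

If not, let $cz^\lambda$ be a nonzero term of $E$ with $\mu=\mu_i(\lambda)$ minimal. By
\eqref{eq:tau2}, the monomial $z^{\sigma_i\bullet\lambda}$ has coefficient
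$-\gamma(t_i\mu)c\ne0$ on the left of \eqref{eq:rel}. The right side is supported where
$\mu_i\le0$, which forces $\mu=0$. The coefficient of $z^\lambda$ is then $c$ on the
left and $-vc$ on the right, a contradiction.
\end{proof}

\section{The coefficients $H(\bc;\bm)$}\label{sec:H}

From now on $\bm$ is fixed, and we omit it from the notation. Tuples are multiplied
entry by entry. For $\lambda=\sum k_j\alpha_j$ we write
$x^\lambda=(x^{k_1},\dots,x^{k_r})$, and we put $|\bc|^{-\s}=\prod_j|c_j|^{-s_j}$.

Let $B_{jj}=t_j$, let $B_{jk}=2\langle\alpha_j,\alpha_k\rangle$ for $j<k$, and let
$B_{jk}=0$ for $j>k$. Then $B_{ij}+B_{ji}=t_ic_{ji}$. Define
\[
[\bc,\bc']=\prod_{j,k}(c_j,c_k')^{B_{jk}},\qquad
\xi(\bc,\bc')=\prod_{j,k}\prs{c_j}{c_k'}^{B_{jk}}\prs{c_j'}{c_k}^{B_{jk}} .
\]
The first is a pairing on $X^r$. The second is defined when $\bc,\bc'\in\CC^r$ are
coprime, meaning that $\prod c_j$ is prime to $\prod c'_j$; it is symmetric and
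bimultiplicative. A function $f$ on $\CC^r$ is \emph{twisted multiplicative} if
$f(1,\dots,1)=1$ and $f(\bc\bc')=\xi(\bc,\bc')f(\bc)f(\bc')$ for coprime $\bc,\bc'$.
Such a function is determined by its values at the tuples $\p^\lambda$, and these may
be prescribed freely for $\lambda\ne0$.

For each prime $\p$, write $m_j=\p^{l_j}m_j'$ with $\p\nmid m_j'$, and form
$N=\sum N_\lambda z^\lambda$ with these $l_j$. As in \cite[\S4]{CG}, $H$ is the twisted
multiplicative function with
\begin{equation}\label{eq:H}
H(\p^\lambda)=N_\lambda\prod_jq^{k_j}\prs{m_j'}{\p}^{-t_jk_j},
\qquad\lambda=\sum k_j\alpha_j .
\end{equation}
Fix $i$ and put $t=t_i$. Let $b$ be the twisted multiplicative function defined by the
same formula, with $N_\lambda$ replaced by the coefficient $b_\lambda$ of
Theorem~\ref{thm:blocks}. Put
\[
a(\bd)=m_i\prod_{j=1}^rd_j^{-c_{ji}} .
\]
If the $\p$-part of $\bd$ is $\p^\lambda$, then $\ord_\p a(\bd)=\mu_i(\lambda)-1$.
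Hence $a(\bd)\in\OO_S$ whenever $b(\bd)\ne0$. All sums over $\bd$ below are restricted
to such $\bd$.

\begin{theorem}\label{thm:H}
For every $\bc\in\CC^r$,
\[
H(\bc)=\sum_{\bc=e^{\alpha_i}\bd}b(\bd)\,G(\bd,e),\qquad
G(\bd,e)=\frac{g_t(a(\bd),e)}{[e^{\alpha_i},\bd]},
\]
where $e\in\CC$ and $\bd\in\CC^r$.
\end{theorem}

\begin{proof}
Since $(\p,\p)=1$, the second formula in \eqref{eq:gauss} gives
\[
G(\p^\lambda,\p^k)=\prs{m_i'}{\p}^{-tk}g_t(\p^{\mu_i(\lambda)-1},\p^k).
\]
So for $\bc=\p^\lambda$ the assertion is Theorem~\ref{thm:blocks} together with
\eqref{eq:K}. It remains to show that the sum is twisted multiplicative.

Let $\bc=e^{\alpha_i}\bd$ and $\bc'=e'^{\alpha_i}\bd'$ be coprime. By \eqref{eq:gauss}
and \eqref{eq:recip},
\[
G(\bd\bd',e)=G(\bd,e)\,[e^{\alpha_i},\bd']^{-1}\prod_j\prs{d_j'}{e}^{B_{ij}+B_{ji}}
=G(\bd,e)\,\xi(e^{\alpha_i},\bd').
\]
In the same way $G(\bd\bd',e')=G(\bd',e')\,\xi(\bd,e'^{\alpha_i})$. We also have
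\begin{align*}
G(\bd\bd',ee')&=\xi(e^{\alpha_i},e'^{\alpha_i})\,G(\bd\bd',e)\,G(\bd\bd',e'),\\
b(\bd\bd')&=\xi(\bd,\bd')\,b(\bd)\,b(\bd').
\end{align*}
The product of the four values of $\xi$ is $\xi(\bc,\bc')$. Every factorization of
$\bc\bc'$ comes from a unique pair of factorizations of $\bc$ and $\bc'$, so summing
over these pairs finishes the proof.
\end{proof}

\begin{lemma}\label{lem:conv}
The series $\sum b(\bd)|\bd|^{-\s}$ converges absolutely when all $\re s_j>2$, and
$\sum H(\bc)|\bc|^{-\s}$ does so when all $\re s_j>3/2$.
\end{lemma}

\begin{proof}
The functions $|b|$ and $|H|$ are multiplicative, and each Euler factor is a finite
sum. At almost all primes every $l_j$ is $0$. At these, Theorems~\ref{thm:poly} and
\ref{thm:blocks} show that the factors are $1+O(q^{1-\sigma})$, where
$\sigma=\min\re s_j>1$. For $N$, the coefficient of $z_j$ comes from $K_0$ alone when
we take $i=j$, so it has absolute value at most $q^{-1/2}$. The factor for $H$ is
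therefore $1+O(q^{1/2-\sigma}+q^{2-2\sigma})$.
\end{proof}

\section{Kubota's Dirichlet series}\label{sec:kubota}

Let $t\ge1$ and $\nu=\nu(t)$. A character $\chi$ of $X/\Omega$ is a Hecke character of
finite order, with partial $L$-function $L_S(s,\chi)=\sum_{c\in\CC}\chi(c)|c|^{-s}$.
Let $\M_t^\chi$ be the space of functions $\psi$ on $X$ such that
\[
\psi(\eps x^\nu c)=\chi(x)\,(\eps,c)^t\,\psi(c)\qquad(\eps\in\Omega,\ x,c\in X).
\]
If $\nu=n$, only $\chi=1$ occurs. For $\psi\in\M_t^\chi$ and $0\ne a\in\OO_S$, put
\begin{align*}
\D(s,a;\psi)&=\sum_{c\in\CC}g_t(a,c)\psi(c)|c|^{-s},\\
\D^*(s,a;\psi)&=G_\nu(s)\,L_S(\nu s-\nu+1,\chi)\,\D(s,a;\psi),
\end{align*}
where
$G_\nu(s)=\bigl((2\pi)^{-(\nu-1)(s-1)}\Gamma(\nu s-\nu)/\Gamma(s-1)\bigr)^{[F:\Q]/2}$.
For $\eta\in X$, the function $\tilde\psi_\eta(c)=(\eta,c)^t\psi(\eta^{-1}c^{-1})$ lies
in $\M_t^{\bar\chi}$. We quote the following result.

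\begin{prp}[Kubota \cite{Ku}, Brubaker--Bump \cite{BB}]\label{prp:kubota}
The function $((s-1)^2-\nu^{-2})\,\D^*(s,a;\psi)$ is entire of finite order, and
\[
\D^*(s,a;\psi)=|a|^{1-s}\sum_{\eta\in X}P_{a\eta}(s)\,\D^*(2-s,a;\tilde\psi_\eta).
\]
Here the $P_\eta$, $\eta\in X$, are meromorphic functions on $\C$ that depend on $t$
and $\chi$, but not on $a$ or $\psi$. In the half-plane $\re s\le1$ they are
holomorphic, and bounded on each vertical line.
\end{prp}

\begin{remark}\label{rem:input}
For $\chi=1$ this is \cite[Theorem 1]{BB} for Gauss sums of order $\nu$, with $2s$
replaced by $s$; for the partial zeta function and the order of growth see also
\cite[\S1.4, \S4]{DIPP}. The $P_\eta$ are rational functions of the
$|\mathfrak p|^{-s}$, $\mathfrak p\in S$.

The functions $\psi$ with $\chi\ne1$ are included in \cite[Proposition 5.2]{wmd2} and
\cite[Proposition 5.1]{CG}, but with a zeta function in place of $L_S(\cdot,\chi)$.
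That factor is incorrect (\S\ref{ss:norm}). These $\psi$ belong to Eisenstein series
induced from a nontrivial character, whose normalizing factor is $L_S(\cdot,\chi)$;
cf.\ \cite{KP}. We know no reference that prints the corrected statement in the form
above, and we do not prove it. Our results for the types $\omega\ne1$ defined below
are conditional on it. The deduction does not depend on this choice of factor: with
$\zeta$ written for every $L$-function, the same argument derives
\cite[Theorem 6.1]{CG} from the rank one statement quoted there.
\end{remark}

\begin{lemma}\label{lem:convexity}
Let $\delta\ge2$. For $|\re u|\le\delta$ and $\max|\psi|\le1$, we have
\[
(u^2-\nu^{-2})\,\D^*(1+u,a;\psi)\ll|e^{-u^2}|\,|a|^{(\delta-\re u)/2},
\]
with an implied constant independent of $u$, $a$ and $\psi$.
\end{lemma}

\begin{proof}
Multiply the left side by $e^{u^2}|a|^{(u-\delta)/2}$. The product is uniformly bounded
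on $\re u=\delta$, because $|g_t(a,c)|\le|c|$. By the functional equation it is
uniformly bounded on $\re u=-\delta$. Now apply the Phragm\'en--Lindel\"of principle.
\end{proof}

We return to rank $r$. Let $\M$ be the space of functions $\Psi$ on $X^r$ with
$\Psi(\eps\bc)=[\eps,\bc]\Psi(\bc)$ for all $\eps\in\Omega^r$. This is the space
$\M(\Omega,\Phi)$ of \cite{CG}. The group $W$ acts on $X^r$ by
$w(x^\lambda)=x^{w\lambda}$. Since $B_{jk}$ is divisible by both $t_j$ and $t_k$, the
elements $x^\kappa$ with $\kappa\in\Lambda'$ pair trivially, on either side, with all
of $X^r$. Hence translation by them preserves $\M$. Together with $\Omega^r$ they
generate a $W$-stable group $Y$ with $[Y,Y]=1$, and $\M$ is the direct sum of the
spaces
\[
\M^\omega=\{\Psi:\Psi(\eps\bc)=\omega(\eps)[\eps,\bc]\Psi(\bc)\text{ for all }\eps\in Y\},
\]
where the \emph{type} $\omega$ runs over the characters of $Y/\Omega^r$. If $n$ is
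prime to every $t_j$, then $Y=\Omega^r$ and $\M=\M^1$.

For $\lambda=\sum k_j\alpha_j$ put $\lambda(\s)=\sum k_j(s_j-1)$. Let $W$ act on $\C^r$
by $\lambda(w\s)=(w^{-1}\lambda)(\s)$, so that $(\sigma_i\s)_j=s_j-c_{ji}(s_i-1)$. For
$\Psi\in\M^\omega$ put $\omega_\alpha(x)=\omega(x^{\nu_\alpha\alpha})$ and
\begin{equation}\label{eq:Zstar}
Z^*(\s;\Psi)=Z(\s;\Psi)\prod_{\alpha>0}G_{\nu_\alpha}\bigl(1+\alpha(\s)\bigr)\,
L_S\bigl(1+\nu_\alpha\alpha(\s),\omega_\alpha\bigr).
\end{equation}
For $\omega=1$ all the $L$-functions are zeta functions. We extend $Z^*$ linearly to
$\M$.

Fix $i$ again, put $t=t_i$, and let $\Psi\in\M^\omega$. For $\bd\in X^r$, the function
\[
\Psi_\bd(e)=\Psi(e^{\alpha_i}\bd)\,[e^{\alpha_i},\bd]^{-1}
\]
lies in $\M_t^\chi$ with $\chi=\omega_{\alpha_i}$. Using the corresponding $P_\eta$,
define
\begin{equation}\label{eq:T}
(T_i(s)\Psi)(\bd)=\sum_{\eta\in X}P_{a(\bd)\eta}(s)\,[\eta^{\alpha_i},\bd]\,
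\Psi(\eta^{-\alpha_i}\bd)
=\sum_{\eta\in X}P_{a(\bd)\eta}(s)\,\Psi_\bd(\eta^{-1}).
\end{equation}
This is the transform written $\sigma_i\Psi$ in \cite{wmd2,CG}.

\begin{lemma}\label{lem:T}
The function $\Psi'=T_i(s)\Psi$ lies in $\M^{\omega\circ\sigma_i}$, and
\[
\Psi'_\bd=\sum_{\eta\in X}P_{a(\bd)\eta}(s)\,\widetilde{(\Psi_\bd)}_\eta .
\]
\end{lemma}

\begin{proof}
Let $\eps\in Y$ and $x=\prod_j\eps_j^{-c_{ji}}$. Then $a(\eps\bd)=xa(\bd)$ and
$\sigma_i\eps=x^{\alpha_i}\eps$, so $x^{\alpha_i}\in Y$. In the sum for
$\Psi'(\eps\bd)$, replace $\eta$ by $\eta x^{-1}$. Each term becomes the corresponding
term of $\Psi'(\bd)$, multiplied by
\[
\omega(\sigma_i\eps)\,[\eps,\bd]\cdot
[\eta^{\alpha_i},\eps]\,[\eps,\eta^{\alpha_i}]^{-1}(\eta,x)^t .
\]
The last three factors have product
$\prod_j(\eta,\eps_j)^{B_{ij}+B_{ji}}\cdot(\eta,x)^t=1$. This proves the first claim.

For the second, note that $a(e^{\alpha_i}\bd)=e^{-2}a(\bd)$ and
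\[
\Psi_{e^{\alpha_i}\bd}(\eta^{-1})=[e^{\alpha_i},\bd]\,(\eta,e)^t\,\Psi_\bd(\eta^{-1}e).
\]
Hence $\Psi'_\bd(e)=\sum_\eta P_{a(\bd)e^{-2}\eta}(s)\,(\eta,e)^t\,\Psi_\bd(\eta^{-1}e)$.
Replace $\eta$ by $e^2\eta$ and use $(e,e)=1$.
\end{proof}

We describe regions of $\C^r$ in the coordinates $\bu=\s-(1,\dots,1)$, in which $W$
acts linearly: $\sigma_i\bu=\bu-u_i\check\alpha_i$, with
$\check\alpha_i=(c_{1i},\dots,c_{ri})$. The \emph{tube} over $U\subset\R^r$ is the set
where $\re\bu\in U$. Put
\[
C=\{\bu\in\R^r:\text{all }u_j>2\},\qquad
U_i=\{\bu-\rho\check\alpha_i:\bu\in C,\ 0<\rho<u_i\}.
\]
The set $U_i$ is open, convex and $\sigma_i$-stable, and it contains $C$. Each of its
points lies on a segment from $C$ to $\sigma_iC$. It follows that
\begin{equation}\label{eq:pos}
\re\alpha(\s)>0\text{ on the tube over }U_i,\qquad
\text{for all }\alpha>0,\ \alpha\ne\alpha_i .
\end{equation}

\begin{theorem}\label{thm:FE}
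The function $((s_i-1)^2-\nu_i^{-2})\,Z^*(\s;\Psi)$ extends holomorphically to the tube
over $U_i$, and there
\begin{equation}\label{eq:FE}
Z^*(\s;\Psi)=|m_i|^{1-s_i}\,Z^*\bigl(\sigma_i\s;T_i(s_i)\Psi\bigr).
\end{equation}
\end{theorem}

\begin{proof}
We may assume that $\Psi\in\M^\omega$. Let $\Pi(\s,\omega)$ be the product of the
factors in \eqref{eq:Zstar} with $\alpha\ne\alpha_i$. It is holomorphic on the tube
over $U_i$ by \eqref{eq:pos}. Since $\sigma_i$ permutes these roots, it equals
$\Pi(\sigma_i\s,\omega\circ\sigma_i)$. Over $C$, Theorem~\ref{thm:H} gives
\begin{equation}\label{eq:expand}
Z^*(\s;\Psi)=\Pi(\s,\omega)\sum_\bd b(\bd)\,|\bd|^{-\s}\,\D^*(s_i,a(\bd);\Psi_\bd).
\end{equation}

Multiply the sum by $(s_i-1)^2-\nu_i^{-2}$. For fixed $\delta>2$, the points
$\bu-\rho\check\alpha_i$ with $\bu\in C$, $u_i=\delta$ and $0<\rho<\delta$ form an open
set, and these sets cover $U_i$. Such a point has $i$th coordinate $\delta-2\rho$. By
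Lemma~\ref{lem:convexity}, locally uniformly in the tube over this set, the term
indexed by $\bd$ is
\[
\ll|b(\bd)|\,|a(\bd)|^{\rho}\prod_j|d_j|^{-1-u_j+\rho c_{ji}}
=|m_i|^\rho\,|b(\bd)|\prod_j|d_j|^{-1-u_j}
\ll|b(\bd)|\prod_j|d_j|^{-3}.
\]
By Lemma~\ref{lem:conv} the sum converges normally, which gives the continuation.

Finally, $|\bd|^{-\s}|a(\bd)|^{1-s_i}=|m_i|^{1-s_i}|\bd|^{-\sigma_i\s}$. So
Proposition~\ref{prp:kubota} and Lemma~\ref{lem:T} give \eqref{eq:FE} term by term in
\eqref{eq:expand}.
\end{proof}

\section{The multiple Dirichlet series}\label{sec:main}

We use Bochner's theorem \cite[Theorem 2.5.10]{Ho}: a holomorphic function on the tube
over a connected open subset of $\R^r$ extends holomorphically to the tube over its
convex hull.

\begin{theorem}\label{thm:main}
Let $\Psi\in\M$. The series $Z(\s;\Psi)$ converges absolutely when all $\re s_j>3/2$,
and continues meromorphically to $\C^r$. The function
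\[
Z^*(\s;\Psi)\prod_{\alpha>0}\bigl(\alpha(\s)^2-\nu_\alpha^{-2}\bigr)
\]
is entire, so the poles of $Z^*$ lie on the $W$-translates of the hyperplanes
$s_i=1\pm1/\nu_i$. For every $i$, the functional equation \eqref{eq:FE} holds on
$\C^r$. Composing these gives a functional equation for each $w\in W$.
\end{theorem}

\begin{proof}
The convergence is Lemma~\ref{lem:conv}. Regard the displayed function as a function
$\F(\s)$ with values in the dual space of $\M$. The product over $\alpha$ is
$W$-invariant. So Theorem~\ref{thm:FE} says that $\F$ extends holomorphically to the
tube over each $U_i$, and satisfies there
\[
\F(\s)=M_i(\alpha_i(\s))\,\F(\sigma_i\s).
\]
Here $M_i(u)$ is the transpose of $|m_i|^{-u}T_i(1+u)$, and it is holomorphic for
$\re u<0$.

Choose a reduced word $\sigma_{i_1}\cdots\sigma_{i_L}$ for the longest element of $W$.
Put $w_k=\sigma_{i_1}\cdots\sigma_{i_k}$ and $\beta_k=w_{k-1}\alpha_{i_k}$. For
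$0\le k<L$, define on the tube over $V_k=w_kU_{i_{k+1}}$ the function
\[
\F_k(\s)=M_{i_1}(\beta_1(\s))\cdots M_{i_k}(\beta_k(\s))\,\F(w_k^{-1}\s).
\]
For $j\le k$ the root $w_k^{-1}\beta_j$ is negative. It is not $-\alpha_{i_{k+1}}$,
because $\beta_j$ and $\beta_{k+1}$ are both positive. By \eqref{eq:pos} we have
$\re\beta_j(\s)<0$ over $V_k$, so $\F_k$ is holomorphic. Both $V_{k-1}$ and $V_k$
contain $w_kC$, and the functional equation for $\sigma_{i_k}$ shows that
$\F_{k-1}=\F_k$ over $w_kC$.

Start with $\F_0=\F$ over $V_0$. Suppose that it has been extended to the tube over a
convex open set $V$ containing $C$ and $V_{k-1}$, so that it equals $\F_{k-1}$ over
$V_{k-1}$. The set $V\cap V_k$ is convex and contains $w_kC$. By the identity theorem,
the extension agrees with $\F_k$ over all of $V\cap V_k$. The two functions therefore
glue, and Bochner's theorem extends the result to the tube over the convex hull of
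$V\cup V_k$.

After the last step we have a convex set containing $C$ and $w_LC=-C$. This set is
$\R^r$, so $\F$ is entire. The equations \eqref{eq:FE} persist by analytic
continuation. Dividing by the meromorphic factors in \eqref{eq:Zstar} continues $Z$.
\end{proof}

In \cite{CG}, $\Psi$ may also have coefficients that are Laurent polynomials in the
$|\mathfrak p|^{s_j}$, $\mathfrak p\in S$. That case follows by linearity.

\section{An example and comments}\label{sec:comments}

\subsection{Type $A_2$}
Let $n\ge3$ and $l_1=l_2=0$, and write $\gamma_k=\gamma(k)$. For $i=1$, the expansion
of Theorem~\ref{thm:blocks} is
\[
N=(1+\gamma_1z_1)+\gamma_1z_2\,(1+\gamma_2z_1^2)
+\gamma_1\gamma_2z_1z_2^2\,(1+\gamma_1z_1).
\]
These are the six terms of \cite{wmd1}, grouped in pairs as in \cite{wmd2}. In general
the supports of the $K_\lambda$ may overlap, and Theorem~\ref{thm:blocks} takes the
place of this pairing.

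\subsection{Normalizations}\label{ss:norm}
We have corrected three misprints in the arXiv version of \cite{CG}. The integer
$n/\gcd(n,t)$ appears there as $\gcd(n,t)$, in \S5 and in the description of the poles.
The argument of the gamma factor attached to $\alpha$ should be $1+\alpha(\s)$. The
formula for $\sigma_i\Psi$ lacks the translation by $\eta^{-\alpha_i}$ that appears in
\eqref{eq:T}.

We have also omitted the Euler factors at $S$ from the zeta functions. This does not
affect the form of the functional equations. Restoring them multiplies $P_\eta(s)$ by
\[
\prod_{\mathfrak p\in S}
\frac{1-|\mathfrak p|^{-1+\nu(s-1)}}{1-|\mathfrak p|^{-1-\nu(s-1)}},
\]
and the factors for the roots $\alpha\ne\alpha_i$ are permuted by $\sigma_i$. The
omission is needed for the statement about poles, since already for $n=1$ we have
$\D(s,1;1)=1/L_S(s,1)$.

Finally, we explain why $L$-functions are needed when $\omega\ne1$. Take $n=t=2$, as
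happens for the long roots of $B_2$, and let $\psi=\chi$ be a ramified quadratic
character of $X/\Omega$. Then $g_t$ is a Ramanujan sum, and
\[
L_S(s,\chi)\,\D(s,a;\chi)=\sum_{d\mid a}\chi(d)|d|^{1-s}.
\]
So Proposition~\ref{prp:kubota} holds in this case, with $P_1=1$ and $P_\eta=0$ for
$\eta\ne1$. On the other hand, $\zeta_F(s)\D(s,1;\chi)=\zeta_F(s)/L_S(s,\chi)$ has
infinitely many poles. Indeed, by the Riemann--von Mangoldt formula, the number of
nontrivial zeros of $L(s,\chi)$ up to height $T$ exceeds that of $\zeta_F$ by $\gg T$.
The series $\D(s_1,1;\chi)$ is the part $c_2=1$ of a series of type $B_2$ with
$\alpha_1$ long, and dominates it as $\re s_2\to\infty$. If that series is normalized
with $\zeta_F$, it has the same unwanted poles.

\end{document}
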